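\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\trv}{{\rm tr}_v\,}
\newcommand{\trs}{{\rm tr}_s\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{center}
{\LARGE IKKT thermodynamics beyond next to leading order\\[0.3em] and the spectra of matrix cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
\noindent The IKKT matrix model on a thermal circle has been proposed as a source of scale-invariant cosmological perturbations, on the basis of its free energy at next to leading order in the temperature. We compute the following two orders, which also extends the high temperature expansion of the BFSS model. For the four-dimensional model used in cosmology, we prove that the first new coefficient is positive. The scale-invariant terms therefore acquire a red scalar tilt and a blue tensor tilt. We then derive a relation between the two full spectra which holds at all temperatures. Together with supersymmetry, it shows that within the existing prescription for the perturbations, their joint scale invariance cannot extend to large scales.
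\end{abstract}

\tableofcontents

\section{Introduction}

The BFSS \cite{BFSS} and IKKT \cite{IKKT} matrix models are candidates for a non-perturbative definition of string theory. Since neither assumes a classical space-time, they are a natural setting for the very early universe. One approach to their cosmology borrows from String Gas Cosmology \cite{BV}, where structure originates in thermal fluctuations. There the scalar spectrum is fixed by the heat capacity and has a red tilt \cite{NBV}, while the tensor spectrum is fixed by the pressure and has a blue tilt \cite{BNPV}. This prescription was carried over to the BFSS model in \cite{BBL}.

Laliberte and Brahma \cite{LB} applied it to the IKKT model, compactified on a Euclidean time circle with anti-periodic fermions. They computed $\ln Z$ to order $T^2$ and found that this term gives scale-invariant scalar and tensor spectra. The ratio of the two is $r=|\alpha|/3$, where $\alpha$ parametrises the transverse pressure fluctuations. A calculation at this order gives no tilt to these terms. It also cannot decide whether they dominate on large scales, because the expansion parameter grows with the scale.

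To our knowledge, the free energy has not been obtained to higher order since. The calculation of \cite{LB} is T-dual to that of Kawahara, Nishimura and Takeuchi \cite{KNT} for the BFSS model, which stops at the same order, as does its extension to flavours \cite{AFKO}. High temperature methods have also been used for truncated Schwinger-Dyson equations \cite{LSWY}, for the phase of the Pfaffian \cite{BLT} and for real-time correlators \cite{DLXY}. On the IKKT side, Matsumoto \cite{Mat1,Mat2} has obtained the one-loop thermodynamics of a fuzzy sphere supported by a Myers term.

In this paper we obtain three results. First, we compute $\ln Z$ through order $T^6$ at finite matrix size, using the method of \cite{KNT} at two loops. The result is in equations (\ref{eq:lnZ})--(\ref{eq:f3}). Second, we prove that the $T^4$ coefficient is positive in the four-dimensional model. This fixes the signs of the tilts of the terms found in \cite{LB}, which turn out to obey $\hat n_t=\frac35(1-\hat n_s)$ at leading order. Third, we derive the exact relation (\ref{eq:exact}) between the full spectra. It corrects the conclusion of \cite{LB} about large scales: the two spectra cannot both be scale invariant on any interval where the scalar spectrum is positive. Our cosmological statements assume the prescription of \cite{LB}, which we do not derive from the matrix model.

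We begin in section \ref{sec:rev} by recalling the thermal model. Section \ref{sec:exact} gives its energy and heat capacity at arbitrary temperature, and section \ref{sec:free} contains the expansion of the free energy. We turn to the spectra in section \ref{sec:cosmo}. Two independent checks of the expansion are given in the appendix.

\section{Review of the IKKT model at finite temperature}
\label{sec:rev}

The Euclidean action is
\be
S=-\frac{1}{4g^2}\Tr[A^\mu,A^\nu]^2-\frac{i}{2g^2}\Tr\left(\psi\, C\,\Gamma^\mu[A_\mu,\psi]\right),\qquad \mu=0,1,\dots,d\,.
\ee
There are $D=d+1$ bosonic matrices and $p$ fermionic ones. The model is supersymmetric for $(D,p)=(4,4)$, $(6,8)$ and $(10,16)$, where $p=2(d-1)$. A temperature $T=1/\beta$ is introduced in \cite{LB} by requiring that a unitary transformation shift $A^0$ by $2\pi\beta$, leave $A^i$ unchanged and reverse the sign of $\psi$. With $[\hat q,\hat p]=i$, these conditions are solved by
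\be
A^\mu=2\pi\beta\,\hat q\,\delta^{\mu0}+\sum_{m\in\mathbb Z}A^\mu_m\otimes e^{im\hat p},\qquad
\psi=\sum_{s\in\mathbb Z+1/2}\psi_s\otimes e^{is\hat p}\,.
\ee
The modes are $M\times M$ matrices. The trace over $\hat q,\hat p$ gives the number $N$ of mirror regions, which is held fixed as $T$ varies. We drop the decoupled $U(1)$ sector and define
\be
n=M^2-1,\qquad \lambda=\frac{g^2M}{N},\qquad \kappa=\frac p8-\frac{d-1}{12}\,.
\ee

At low temperature only the zero modes $A^\mu_0$ remain, and they are governed by the bosonic IKKT action. Let $\la\,\cdot\,\ra_0$ denote their expectation value, and let $R^2=\la M^{-1}\Tr A^i_0A^i_0\ra_0$ be the extent of space. In this notation the result of \cite{LB} is
\be
\ln Z={\rm const}-(d-1)\,n\ln T+\kappa\,\frac{d-1}{d}\,M^2T^2R^2+\mathcal O(T^4)\,.
\label{eq:LB}
\ee

\section{T-duality, supersymmetry and exact thermodynamics}
\label{sec:exact}

\subsection{Relation to the BFSS Hamiltonian}

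The compactified model is T-dual to the BFSS model \cite{Taylor,LB}. We will need the temperature dependence of the dual coupling. Let us collect the modes into fields on a circle of unit length,
\be
X^\mu(\tau)=T\sum_mA^\mu_m\,e^{2\pi im\tau},\qquad \psi(\tau)=T^{3/2}\sum_s\psi_s\,e^{2\pi is\tau}\,.
\ee
A derivative $\partial_\tau$ produces $T$ times the winding frequency $2\pi\beta m$. Every term of the mode action is therefore reproduced with the same factor $T^4$, and
\be
S=\frac1G\int_0^1d\tau\,\Tr\left(\frac12(D_\tau X^i)^2-\frac14[X^i,X^j]^2+\frac12\psi D_\tau\psi-\frac12\psi\gamma^i[X^i,\psi]\right),\qquad G=\frac{g^2T^4}{N}\,.
\label{eq:S}
\ee
Here $D_\tau=\partial_\tau-i[X^0,\,\cdot\,]$, and the $\gamma^i$ are real symmetric $p\times p$ gamma matrices. At fixed $M$ the only parameter is
\be
u=GM=\lambda T^4\,.
\ee
Now set $\tau=\hat\tau/b$, $X=b\hat X$ and $\psi=b^{3/2}\hat\psi$ with $b=u^{1/3}$. This turns (\ref{eq:S}) into the BFSS action at unit 't Hooft coupling on a circle of length $b$. Hence
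\be
Z=\Tr_{\rm singlets}\;e^{-bH},\qquad b=\lambda^{1/3}\,T^{4/3},
\label{eq:trace}
\ee
where $H$ is the BFSS Hamiltonian and does not depend on $T$ or $\lambda$. We check in section \ref{sec:gauge} that this normalisation gives the same leading power of $T$ as the zeta function regularisation of \cite{LB}.

\subsection{Energy and heat capacity at all temperatures}

In the supersymmetric models, $H$ is the square of a Hermitian supercharge on gauge singlets, so $H\ge0$ \cite{dWHN}. Its spectrum is continuous \cite{dWLN}, and the trace needs an infrared regulator \cite{CW}. We impose Dirichlet conditions at $M^{-1}\Tr\hat X^i\hat X^i=L^2$. This restricts the quadratic form of $H$ to a smaller domain, so $H$ stays non-negative. It also makes (\ref{eq:trace}) finite and smooth in $b$. The exact statements below hold for every $L$ and $M$.

Let $\theta=T\partial_T=\frac43\,b\,\partial_b$. The energy of the IKKT model is $E=-\partial_\beta\ln Z=T\theta\ln Z$, and so
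\be
\epsilon\equiv-\frac ET=\frac43\,b\,\la H\ra>0\,.
\label{eq:eps}
\ee
The negative energy found at leading order in \cite{LB} thus persists at every temperature. The same is true if the wall is held fixed in the original variables $A^i$. In that case $L\propto T^{-1/3}$ decreases with $T$, which can only raise the eigenvalues of $H$.

The heat capacity $C_V=\partial E/\partial T$ is
\be
C_V=-(1+\theta)\,\epsilon=\frac{16}{9}\,b^2\left(\la H^2\ra-\la H\ra^2\right)-\frac{28}{9}\,b\,\la H\ra\,,
\label{eq:CV}
\ee
and can have either sign. A related formula for the one-loop heat capacity of a fuzzy sphere, with the dual coupling held fixed on the BFSS side, appears in \cite{Mat2}.

\section{Free energy through order $T^6$}
\label{sec:free}

We now integrate out the non-zero modes perturbatively. As in \cite{KNT,LB}, the resulting series is a formal asymptotic expansion. It describes the bound cluster of eigenvalues, with the regulator far outside the cluster and evaporation neglected. We keep $p$ independent of $d$, so that $p=0$ gives the bosonic model.

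\subsection{Gauge fixing and power counting}
\label{sec:gauge}

In the static gauge we write $X^0=a_0$ and $X^i=a_i+y_i(\tau)$, with $\int y_i\,d\tau=0$. The zero modes have the action
\be
S_0=-\frac1{4G}\Tr[a_\mu,a_\nu]^2\,.
\ee
Their polynomial moments of degree below $2M(D-2)-3D+4$ converge \cite{AW}. We take $M\ge5$, so that all moments up to degree eight exist.

Choose generators with $\Tr t^at^b=\delta^{ab}$. Let $(J^c)_{ab}=-if^{cab}$ and $P_\mu=[a_\mu,\,\cdot\,]=a^c_\mu J^c$. The colour identities we need are
\be
J^aJ^a=2M,\qquad J^aJ^bJ^a=MJ^b,\qquad (P_\mu)^{ab}[J^a,J^b]=2MP_\mu,\qquad \tr P_\mu P_\nu=2M\,\Tr a_\mu a_\nu\,.
\label{eq:colour}
\ee
Here $\rm tr$ is the adjoint trace. We write ${\rm tr}_v$ or ${\rm tr}_s$ when it also runs over the spatial vector index or the spinor index. The kinetic operators of $y_i$ and $\psi$ are $(\omega-P_0)^2+K$ and $\partial_\tau-\Omega$, where $\omega=2\pi m\neq0$ and
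\be
K_{ij}=\Pi\,\delta_{ij}+P_iP_j-2P_jP_i,\qquad \Pi=P_kP_k,\qquad \Omega=iP_0+\gamma^kP_k\,.
\ee

Integrating out the non-zero modes gives
\be
Z\propto G^{-dn/2}\int d^{Dn}a\;e^{-S_0(a)-W(a)}\,,
\ee
where the prefactor is the normalisation of the free heat kernel. Since $a\sim u^{1/4}$, the leading behaviour is $Z\propto u^{-(d-1)n/4}\propto T^{-(d-1)n}$, in agreement with (\ref{eq:LB}).

The symmetry $\tau\to-\tau$, $X^\mu\to-X^\mu$, $\psi\to i\psi$ makes $W$ even in $a$. An $\ell$-loop term of degree $2j$ scales as $u^{\ell-1+j/2}$. To reach $u^{3/2}\propto T^6$ we therefore need one loop through degree six and two loops through degree two. Three loops first contribute at order $u^2$.

\subsection{One loop}

The bosons, the ghosts and the fermions give the standard determinants
\be
W_{\rm 1\,loop}=\frac12\sum_{\omega\ne0}\trv\ln\left(1-\frac{2P_0}{\omega}+\frac{P_0^2+K}{\omega^2}\right)-\tr\ln\frac{\sin(P_0/2)}{P_0/2}-\frac12\trs\ln\cosh\frac\Omega2\,.
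\ee
Odd powers of $1/\omega$ cancel in the sum. Using cyclicity, the even part of the first logarithm is
\begin{align}
&\frac{1}{\omega^2}\trv\left(K-P_0^2\right)+\frac1{\omega^4}\trv\left(-\tfrac12P_0^4+3P_0^2K-\tfrac12K^2\right)\nonumber\\
&\quad+\frac1{\omega^6}\trv\left(-\tfrac13P_0^6+5P_0^4K-3P_0^2K^2-2P_0KP_0K+\tfrac13K^3\right)+\dots
\end{align}
The sums of $\omega^{-2}$, $\omega^{-4}$ and $\omega^{-6}$ are $1/12$, $1/720$ and $1/30240$. The ghost and fermion terms expand as
\be
\tr\left(\frac{P_0^2}{24}+\frac{P_0^4}{2880}+\frac{P_0^6}{181440}\right)+\trs\left(-\frac{\Omega^2}{16}+\frac{\Omega^4}{384}-\frac{\Omega^6}{5760}\right)+\dots
\ee
With $q_1=\tr\Pi^2$ and $q_2=\tr P_iP_jP_iP_j$, the vector and spinor traces are
\begin{align}
K_{ii}&=(d-1)\Pi, & \trv K^2&=(d-1)q_1+4(q_1-q_2),\\
\trs\Omega^2&=p\,\tr(\Pi-P_0^2), & \trs\Omega^4&=p\left[\tr\left(P_0^4-4P_0^2\Pi-2P_0P_kP_0P_k\right)+2q_1-q_2\right].
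\end{align}
Collecting terms by degree, we find
\begin{align}
\Gamma^{(2)}&=\kappa M\,\Tr\left(a_0^2-a_ka_k\right),\\
\Gamma^{(4)}_b&=-\frac{d-1}{2880}\,\tr\left(P_0^4-6P_0^2\Pi+\Pi^2\right)-\frac{q_1-q_2}{720},\qquad \Gamma^{(4)}_f=\frac{\trs\Omega^4}{384},\\
\Gamma^{(6)}&=-\frac{d-1}{181440}\,\tr P_0^6+\frac{\trv\left(5P_0^4K-3P_0^2K^2-2P_0KP_0K+\frac13K^3\right)}{60480}-\frac{\trs\Omega^6}{5760}\,,
\end{align}
where $\Gamma^{(4)}_b$ includes the ghosts. The operator $\Gamma^{(2)}$ is the one found in \cite{KNT,LB}.

\subsection{Two loops}

The ghosts do not couple to $y_i$. Tadpole diagrams vanish because $y_i$ has no zero mode. This leaves the figure eight, the bosonic sunset and the Yukawa sunset.

For $0<\tau<1$, put $t=\tau-\frac12$. The boson propagator is $G\,\cG(\tau)$ and the fermion propagator is $G\,\cS(\tau)$. To second order in $a$,
\begin{align}
\cG(\tau)&=\sum_{\omega\neq0}\frac{e^{i\omega\tau}}{(\omega-P_0)^2+K}=\Delta_2+2iP_0\Delta_3+(3P_0^2-K)\Delta_4+\dots,\\
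\cS(\pm\tau)&=\pm\frac{e^{\pm\Omega t}}{2\cosh(\Omega/2)}=\pm\frac12\left[1\pm\Omega t+\Omega^2\left(\frac{t^2}2-\frac18\right)+\dots\right],
\end{align}
where
\be
\Delta_2=\frac{t^2}2-\frac1{24},\qquad \Delta_3=\frac{t^3}6-\frac t{24},\qquad \Delta_4=\sum_{\omega\ne0}\frac{e^{i\omega\tau}}{\omega^4}\,.
\ee
The integrals over the circle that we need are
\be
\int\Delta_2=\int\Delta_4=0,\qquad \int t^2\Delta_2=\frac1{360},\qquad \int t\,\Delta_3=-\frac1{720},\qquad \int\Delta_2^3=\frac1{30240}\,.
\label{eq:ints}
\ee

The quartic vertex is $(4G)^{-1}f^{abe}f^{cde}y^a_iy^b_jy^c_iy^d_j$. Contracting it with $\cG(0)=\frac1{12}+\delta\cG$ gives $\frac12un\,d(d-1)(\frac1{12})^2+\frac1{12}u(d-1)\trv\delta\cG$ to first order in $\delta\cG=(3P_0^2-K)/720$. The figure eight is therefore
\be
\Gamma_8=\frac{d(d-1)}{288}\,un+\frac{(d-1)\,u}{8640}\,\tr\left(3dP_0^2-(d-1)\Pi\right).
\label{eq:eight}
\ee

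For the bosonic sunset, write the quartic vertex as $V_{ABCD}\,y^Ay^By^Cy^D/(4!\,G)$ with $A=(a,i)$, $B=(b,j)$, $C=(c,k)$ and $D=(d,l)$. Then
\be
V_{ABCD}=f^{abe}f^{cde}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+\text{two permutations}.
\ee
In $V_{ABCD}V_{ABCD}$, each of the three squares gives $8M^2n\,d(d-1)$ and each of the six cross terms gives $2M^2n\,d(d-1)$. The total is $36M^2n\,d(d-1)$. The cubic vertex is $v_{ABC}=V_{ABCD}\,a^D$. By $SU(M)\times O(d)$ invariance, $v_{ABC}v_{ABC}=36M^2(d-1)\Tr a_ka_k=18M(d-1)\,\tr\Pi$. Hence
\be
\Gamma_{\rm sun}=-\frac G{12}\,v_{ABC}v_{ABC}\int\Delta_2^3=-\frac{(d-1)\,u}{20160}\,\tr\Pi\,.
\ee

The Yukawa sunset is the second order term of $-\frac12\ln\det(\partial_\tau-\Omega-\gamma^iy^a_iJ^a)$, averaged over $y$:
\be
\Gamma_Y=\frac G4\int_0^1d\tau\;\trs\left[\cS(\tau)\,\gamma^iJ^a\,\cS(-\tau)\,\gamma^jJ^b\right]\cG^{ba}_{ji}(\tau)\,.
\label{eq:yuk}
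\ee
By (\ref{eq:ints}), its $a$-independent part and its $\Delta_4$ term vanish. The remaining quadratic terms follow from (\ref{eq:colour}) and $\gamma^i\gamma^k\gamma^i=(2-d)\gamma^k$. In units of $-up/5760$, they are
\begin{align}
\text{$\Omega^2$ from one fermion line:}&\qquad 2d\,\tr(\Pi-P_0^2),\nonumber\\
\text{$\Omega$ from each fermion line:}&\qquad \tr\left((d-2)\Pi+dP_0^2\right),\nonumber\\
\text{$\Omega$ from one line and $2iP_0\Delta_3$ from the boson:}&\qquad -2d\,\tr P_0^2\,.\nonumber
\end{align}
Their sum is
\be
\Gamma_Y=-\frac{up}{5760}\,\tr\left((3d-2)\Pi-3dP_0^2\right).
\ee

\subsection{Average over the zero modes}

Adding the two loop orders, we have $W=W_1+W_2+W_3+\mathcal O(u^2)$, where $W_j$ is of order $u^{j/2}$:
\begin{align}
W_1&=\Gamma^{(2)},\qquad W_2=\Gamma^{(4)}_b+\Gamma^{(4)}_f+\frac{d(d-1)}{288}\,un,\label{eq:W12}\\
W_3&=\Gamma^{(6)}+u\,\frac{d\,(2d-2+3p)}{5760}\,\tr P_0^2-u\left(\frac{(d-1)(7d-4)}{60480}+\frac{p\,(3d-2)}{5760}\right)\tr\Pi\,.\label{eq:W3}
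\end{align}

The average of $W_2$ simplifies because $S_0$ is $O(D)$ invariant. Define
\be
m_4=\la\tr P_0^4\ra_0,\qquad \delta=-\tfrac12\la\tr[P_1,P_2]^2\ra_0\,.
\ee
Invariance and cyclicity give
\be
\la\tr P_\mu P_\nu P_\rho P_\sigma\ra_0=\frac{m_4+\delta}{3}\left(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}\right)+\frac{m_4-2\delta}{3}\,\delta_{\mu\rho}\delta_{\nu\sigma}\,.
\ee
It follows that $\la q_1-q_2\ra_0=d(d-1)\delta$ and $3\la q_1\ra_0=d(d+2)m_4+d(d-1)\delta$, and then
\begin{align}
\la\Gamma_b^{(4)}\ra_0&=-\frac{d-1}{8640}\left[(d-1)(d-3)\,m_4+d(d+5)\,\delta\right],\label{eq:avb}\\
\la\Gamma_f^{(4)}\ra_0&=\frac{p\,(d-1)}{1152}\left[(d-3)\,m_4+4d\,\delta\right].\label{eq:avf}
\end{align}
By its definition, $\delta$ satisfies $\la S_0\ra_0=Dd\,\delta/4u$. Rescaling $a$ in the integral gives $\la S_0\ra_0=Dn/4$. Hence $\delta=un/d$ exactly.

We now scale $u$ out of the zero mode integral and set $u=1$ inside all averages. In the notation of \cite{KNT}, let
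\begin{gather}
\chi_1=\la M^{-1}\Tr a_ka_k\ra_0,\qquad \chi_8=\la M^{-1}\Tr a_0^4\ra_0,\qquad \chi_3=\la\Tr a_ka_k\,\Tr a_la_l\ra_c,\nonumber\\
\chi_4=\la\Tr a_ka_k\,\Tr a_0^2\ra_c,\qquad \chi_7=\la\Tr a_0^2\,\Tr a_0^2\ra_c\,,
\end{gather}
where $\la\,\cdot\,\ra_c$ is the connected average. Since $\tr P_0^4=2M\,\Tr a_0^4+6(\Tr a_0^2)^2$, we have $m_4=2M^2\chi_8+6M^2\chi_1^2/d^2+6\chi_7$. The cumulant expansion of $\ln\la e^{-W}\ra_0$ then gives
\be
\ln Z={\rm const}-\frac{(d-1)n}{4}\ln(\lambda T^4)+f_1\lambda^{1/2}T^2+f_2\lambda T^4+f_3\lambda^{3/2}T^6+\mathcal O(T^8)\,,
\label{eq:lnZ}
\ee
with
\begin{align}
f_1&=\kappa\,\frac{d-1}{d}\,M^2\chi_1,\\
f_2&=\frac{\kappa^2M^2}{2}(\chi_3-2\chi_4+\chi_7)-\frac{(d-1)(d-3)(15p-2d+2)}{17280}\,m_4-\frac{(d-1)(30p+29d-5)}{8640}\,n,\label{eq:f2}\\
f_3&=-\frac16\la W_1^3\ra_c+\la W_1W_2\ra_c-\la W_3\ra_0\,.\label{eq:f3}
\end{align}

Since $R^2=\chi_1\lambda^{1/2}$, the term $f_1$ reproduces (\ref{eq:LB}). The terms $f_2$ and $f_3$ are new. All the correlators in $f_2$ are among those tabulated in \cite{KNT}, so its evaluation needs no further simulation. The coefficient $f_3$ involves correlators of degree six of the same bosonic integral.

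By (\ref{eq:trace}), the same coefficients give the energy of the BFSS model at temperature $\tilde T=1/b$:
\be
\la H\ra=\frac34(d-1)\,n\,\tilde T-\frac32f_1\tilde T^{-1/2}-3f_2\tilde T^{-2}-\frac92f_3\tilde T^{-7/2}+\mathcal O(\tilde T^{-5})\,.
\ee
This adds two terms to the series of \cite{KNT}.

\subsection{Sign of the $T^4$ term in four dimensions}

The cosmological application in \cite{LB} uses $D=p=4$. In this case $\kappa=1/3$ and $m_4$ drops out, leaving
\be
f_2=\frac{\la O^2\ra_c}{18}-\frac{101}{2160}\,n,\qquad O=M\,\Tr(a_0^2-a_ka_k)\,.
\label{eq:f2four}
\ee
We can find the sign of $f_2$ by using the Cram\'er-Rao inequality twice.

Let $\cV$ be a vector field on the space of zero modes with constant divergence. Integration by parts gives $\la\cV B\ra_0=\la B\;\cV S_0\ra_c$ for the polynomials $B$ used below. Taking $B=\cV S_0$ shows that the variance of $\cV S_0$ is $\la\cV^2S_0\ra_0$. The Cauchy-Schwarz inequality then yields
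\be
\la B^2\ra_c\;\la\cV^2S_0\ra_0\ge\la\cV B\ra_0^2\,.
\label{eq:CR}
\ee

First take $B=a_1^c$ and $\cV=\partial/\partial a^c_1$, and let $w=M\la\Tr a_1^2\ra_0$. By $SU(M)$ invariance, $\la B^2\ra_c=w/(Mn)$ and
\be
\la\cV^2S_0\ra_0=\frac Mn\sum_{\nu\ne1}\la\tr P_\nu^2\ra_0=\frac{2dMw}{n}\,.
\ee
Thus $w^2\ge n^2/2d=n^2/6$.

Next take $B=O$, and let $\cV$ generate the rescaling $\delta a_0=2a_0$, $\delta a_k=-a_k$. Then $\la\cV O\ra_0=4w+6w=10w$. Write $S_0=\sum_{\mu<\nu}S_{\mu\nu}$, where each of the six terms has average $n/6$. The three terms $S_{0k}$ have weight $2$ under $\cV$, and the three terms $S_{kl}$ have weight $-4$. Hence $\la\cV^2S_0\ra_0=(3\cdot4+3\cdot16)\,n/6=10n$.

Equation (\ref{eq:CR}) now gives $\la O^2\ra_c\ge10w^2/n\ge5n/3$. Substituting in (\ref{eq:f2four}), we conclude that
\be
f_2\ge\frac{11}{240}\,n>0\qquad(D=p=4)\,.
\label{eq:sign}
\ee

\section{Application to early universe cosmology}
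\label{sec:cosmo}

We adopt the prescription of \cite{NBV,LB}. A mode $k$ is assigned a box of radius $R$, with $kR$ constant, and its scalar and tensor power spectra are
\be
\cP_\Phi=\frac{16\pi^2G_N^2}{k^4}\,\frac{T^2C_V}{R^6},\qquad
\cP_h=\frac{16\pi^2G_N^2}{k^4}\,\frac{\alpha T}{R^2}\frac{\partial\tilde p}{\partial R},\qquad
\tilde p=-\frac1{R^3}\frac{\partial F}{\partial\ln R}\,.
\label{eq:dict}
\ee
Here $G_N$ is Newton's constant and $\alpha\neq0$ is a constant. As in \cite{LB}, $R$ is identified with the extent of space and is varied at fixed $M$ and $T$. Since $R^2=\chi_1\lambda^{1/2}$, this amounts to varying $\lambda$. The trace (\ref{eq:trace}) then depends only on
\be
x=TR\propto1/k\,.
\ee

A factor $R^\sigma$ in the normalisation of $Z$ changes the pressure but not the energy. We allow for this by writing $F=-T(\ln Z+\sigma\ln R)$. The trace itself has $\sigma=0$. In \cite{LB} the leading term carries no pressure, which corresponds to $\sigma=(d-1)n$.

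With $\theta=x\partial_x$, we have $\tilde p=T(\sigma-\epsilon)/R^3$. Equation (\ref{eq:CV}) gives $\theta\epsilon=-C_V-\epsilon$. The spectra at any temperature are therefore
\be
\cP_\Phi=\cA\,\frac{C_V}{x^2},\qquad \cP_h=\alpha\cA\,\frac{C_V+4\epsilon-3\sigma}{x^2},\qquad \cA=\frac{16\pi^2G_N^2T^4}{(kR)^4}\,,
\label{eq:spectra}
\ee
where $\cA$ is independent of $k$. We define $n_s-1=d\ln\cP_\Phi/d\ln k$, $n_t=d\ln\cP_h/d\ln k$ and $r=\cP_h/\cP_\Phi$.

\subsection{Tilts of the scale-invariant terms}

Let $c_j=f_j/\chi_1^j$, so that $\ln Z$ contains $c_jx^{2j}$. This term contributes $-2j\,c_jx^{2j}$ to $\epsilon$ and $2j(2j+1)\,c_jx^{2j}$ to $C_V$. Hence
\begin{align}
\cP_\Phi&=\cA\left[-\frac{(d-1)n}{x^2}+6c_1+20c_2x^2+42c_3x^4+\mathcal O(x^6)\right],\label{eq:Ps}\\
\cP_h&=\alpha\cA\left[\frac{3(d-1)n-3\sigma}{x^2}-2c_1+4c_2x^2+18c_3x^4+\mathcal O(x^6)\right].
\end{align}
The $c_1$ terms are the scale-invariant spectra of \cite{LB}, where terms proportional to $x^{-2}\propto k^2$ are discarded. Let us discard them too for the moment, and mark the resulting quantities with a hat. With $\rho_j=c_j/c_1$, we find
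\begin{align}
\hat n_s-1&=-\frac{20}3\rho_2x^2-\left(28\rho_3-\frac{200}{9}\rho_2^2\right)x^4+\dots,\\
\hat n_t&=4\rho_2x^2+\left(36\rho_3+8\rho_2^2\right)x^4+\dots,\\
\hat r&=-\frac\alpha3\left(1-\frac{16}3\rho_2x^2+\dots\right).
\end{align}
For $D=p=4$ we have $c_1>0$, and (\ref{eq:sign}) gives $\rho_2>0$. At leading order, therefore,
\be
\hat n_t=\frac35\,(1-\hat n_s)>0\,.
\ee
The scalar tilt is red and the tensor tilt is blue, as in String Gas Cosmology.

With the normalisation of \cite{LB}, the tensor spectrum has no $k^2$ term, so $\hat n_t$ is its full tilt. The scalar spectrum is different. Its $k^2$ term is negative, and it is the largest term in (\ref{eq:Ps}) when $x\ll1$. It can only be overtaken when $x$ is of order one or larger, where the series is not controlled. For those scales we need the exact results of section \ref{sec:exact}.

\subsection{An exact consistency relation}

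Let $\partial=d/d\ln k=-\theta$, and consider the combination
\be
U\equiv(\partial-2)\frac{\cP_h}{\alpha}-(\partial+2)\,\cP_\Phi=(n_t-2)\frac{\cP_h}{\alpha}-(n_s+1)\,\cP_\Phi\,.
\ee
For any function $f(x)$,
\be
(\partial-2)\frac f{x^2}=-\frac{\theta f}{x^2},\qquad (\partial+2)\frac f{x^2}=\frac{4f-\theta f}{x^2}\,.
\ee
Applying this to (\ref{eq:spectra}), we find $U=-4\cA(\theta\epsilon+C_V)/x^2=4\cA\epsilon/x^2$. In particular $\sigma$ drops out. One more derivative gives $\partial U=4\cA(3\epsilon+C_V)/x^2$. Together with (\ref{eq:eps}), this proves that in the supersymmetric models
\be
U>0,\qquad \frac{dU}{d\ln k}=3U+4\cP_\Phi
\label{eq:exact}
\ee
at all temperatures, for all $M$, $L$ and $\sigma$.

For $\sigma=0$ there is also a first order relation. In this case $\cP_h/\alpha-\cP_\Phi=U$, and inserting this in (\ref{eq:exact}) gives
\be
(n_t-3)\,r=\alpha\,n_s\,.
\label{eq:cons}
\ee
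Setting $n_s=1$ and $n_t=0$ returns the ratio $r=-\alpha/3$ of \cite{LB}. Equation (\ref{eq:cons}) is its extension to all orders.

\subsection{Range of scale invariance}

Suppose that both spectra were constant on some interval of $k$, with $\cP_\Phi>0$. Then $U$ would be constant there, whereas (\ref{eq:exact}) requires $\partial U>3U>0$. No such interval exists.

Approximate scale invariance is also strongly constrained. Wherever $\cP_\Phi>0$, the inequality $U>0$ reads
\be
(n_t-2)\,\frac r\alpha>n_s+1\,.
\ee
For $n_s=1$ and $n_t=0$ this requires $r>|\alpha|$, so $r=|\alpha|/3$ cannot describe the full spectra.

Next, suppose that $\cP_\Phi\ge\cP_{\min}>0$ between $k_1$ and $k_2=k_1e^{\mathcal N}$. We integrate $\partial(k^{-3}U)=4k^{-3}\cP_\Phi$ over this range and use $U(k_1)>0$. The result is
\be
U(k_2)>\frac43\left(e^{3\mathcal N}-1\right)\cP_{\min}\,.
\ee
If the scalar spectrum is flat over five e-folds, then at $k_2$
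\be
(n_t-2)\frac r\alpha-2=\frac{4\epsilon}{C_V}>4\times10^6\,.
\ee
The two terms on the right of (\ref{eq:CV}) would have to cancel to about one part in a million. Keeping $r<1$ with a tensor tilt of order one would require $|\alpha|\lesssim10^{-6}$.

We can also see directly where the truncation (\ref{eq:LB}) fails. It gives $C_V=-(d-1)n+6c_1x^2$ and $\epsilon=(d-1)n-2c_1x^2$. These are both positive only for
\be
\frac{(d-1)n}{6c_1}<x^2<\frac{(d-1)n}{2c_1}\,,
\ee
which spans a factor $\sqrt3$ in scale. Beyond this window the truncated energy has the wrong sign. This argument uses only (\ref{eq:eps}), so it does not depend on how $R$ is varied.

Finally, for $D=10$ the behaviour on large scales can be found if one assumes gauge/gravity duality. At large $M$ and in the supergravity regime $b\gg1$, the duality gives $\la H\ra\simeq7.41M^2b^{-14/5}$ \cite{IMSY}, in agreement with lattice results \cite{Berk}. Then $\epsilon\propto x^{-12/5}$ and $C_V=\frac75\epsilon>0$, so that $n_s=27/5$. For $\sigma=0$ we also get $n_t=22/5$ and $r=27\alpha/7$. The scalar spectrum is thus negative at small $x$, and positive but decaying at large $x$. It has a maximum in between, at which $n_s=1$.

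\section{Conclusion}

We have extended the free energy of the thermal IKKT model from order $T^2$ to order $T^6$, and with it the high temperature series of the BFSS model. In four dimensions the $T^4$ coefficient is positive, which gives the scale-invariant terms of \cite{LB} a red scalar tilt and a blue tensor tilt. We have also shown that the full spectra obey an exact relation. Because the dual Hamiltonian is non-negative, this relation prevents those terms from dominating on large scales.

Several points remain open. We have not evaluated the correlators in $f_3$ numerically, and $\alpha$ is still an input. The relation (\ref{eq:exact}) also relies on the prescription (\ref{eq:dict}) at fixed $M$, $T$ and $\alpha$. A viable scenario could let the number of D-instantons grow with the box, or let the temperature depend on the scale at which a mode freezes out. Equations (\ref{eq:eps}), (\ref{eq:CV}) and (\ref{eq:lnZ}) do not depend on that prescription and would be the starting point in either case.

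\appendix
\section*{Appendix}

\section{Checks of the expansion}

\subsection{Periodic fermions}

With periodic fermions and $p=2(d-1)$, the partition function is formally a Witten index and should not depend on $u$. The fermionic frequency sums now equal the bosonic ones, so $W_1=0$. The cancellation at order $u$ tests the ingredients of $f_2$ for general $d$.

There is now a fermionic zero mode, with action $S_F=-\psi_0\Omega\psi_0/2G$. Rescaling $\psi_0$ gives $\la S_F\ra=-(d-1)n$. Rescaling $a$ gives $4\la S_0\ra+\la S_F\ra=Dn$. Hence $\delta=2un/D$. Three terms contribute at order $u$.

The first is the quartic one-loop term. The fermionic sum of inverse fourth powers changes from $1/48$ to $1/720$, so (\ref{eq:avf}) is divided by $15$. On adding (\ref{eq:avb}), $m_4$ cancels and leaves $d(d-1)(d-3)\delta/2880$.

The second is the two-loop vacuum term. The periodic propagator is $\cS(\pm\tau)=\mp t$, so (\ref{eq:yuk}) gives $-pd\,un/720$. Adding the constant in (\ref{eq:eight}), we obtain $d(d-1)un/1440$.

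The third is the one-loop term quadratic in $\psi_0$. With $\cS(\omega)=1/i\omega-\Omega/\omega^2+\dots$ and $\cG(-\omega)=1/\omega^2-2P_0/\omega^3+\dots$, it is
\be
-\frac12\sum_{\omega\ne0}\psi_0\,\gamma^iJ^a\cS(\omega)\gamma^iJ^b\,\psi_0\;\cG^{ab}(-\omega)=\frac M{1440}\,\psi_0\left[(2-d)\gamma^kP_k-idP_0\right]\psi_0\,.
\ee
Each of the $D$ directions contributes equally to $\la S_F\ra$, so $\la\psi_0\,iP_0\psi_0\ra=d^{-1}\la\psi_0\gamma^kP_k\psi_0\ra=2G(d-1)n/D$.

The three contributions add up to
\be
\frac{d(d-1)\,un}{1440}\left[\frac{d-3}{D}+1-\frac{2(d-1)}{D}\right]=0\,,
\ee
as required.

\subsection{The bosonic model at large $d$}

Take $p=0$ and let $d$ and $M$ be large at fixed $v=du$. In the deconfined phase, the solution of \cite{MMM} reduces at leading order to
\be
-\frac{\ln Z}{dn}=\underset{z}{\rm ext}\left[\ln\left(2\sinh\frac{\sqrt z}{2}\right)-\frac{z^2}{8v}\right]={\rm const}+\frac{\ln v}4+\frac{\sqrt{2v}}{24}+\frac v{960}-\frac{11\,v\sqrt{2v}}{483840}+\dots
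\label{eq:larged}
\ee

In the same limit $P_0$ is negligible, and $K$ can be replaced by the number $Y=\tr\Pi/n$. Equations (\ref{eq:W12}) and (\ref{eq:W3}) become
\be
\frac{W_1}{dn}=\frac Y{24},\qquad \frac{W_2}{dn}=-\frac{Y^2}{2880}+\frac v{288},\qquad \frac{W_3}{dn}=\frac{Y^3}{181440}-\frac{vY}{8640}\,.
\ee
The zero mode weight is $\exp[dn(\frac12\ln Y-Y^2/8v)]$. The first three cumulants of $Y$ are therefore $Y_0=\sqrt{2v}$, $Y_0^2/dn$ and $Y_0^3/(dn)^2$. Substituting in the cumulant expansion, we find
\begin{align}
-\frac{f_2u}{dn}&=v\left(-\frac1{1440}+\frac1{288}-\frac1{576}\right)=\frac v{960},\\
-\frac{f_3u^{3/2}}{dn}&=vY_0\left(\frac1{90720}-\frac1{8640}+\frac1{17280}+\frac1{41472}\right)=-\frac{11\,vY_0}{483840}\,.
\end{align}
Both agree with (\ref{eq:larged}).

\end{document}
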